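# A short proof of the amalgamation theorem for unboundedness problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anand, Schmitz, Schütze and Zetzsche proved that, for amalgamation systems closed under rational transductions, decidable emptiness is equivalent to six other algorithmic properties. Most of their proof concerns priority downward closures. We replace that part by three short lemmas. The main one certifies any pattern of nested loops by a single chain of runs, subject only to conditions on lengths and letter counts. We also prove all the other implications directly.

## 1. The theorem

An *amalgamation system* over a finite alphabet $\Sigma$ has a set of *runs*. A run $\rho$ has a sequence of $\|\rho\|$ positions, each carrying a letter or $\varepsilon$. These spell its *yield* $y(\rho)\in\Sigma^*$. The language of the system is the set of yields.

For runs $\rho,\sigma$, the system specifies a set of *embeddings* $\rho\to\sigma$. These are increasing maps on positions that preserve the symbols carried. Write $\rho\trianglelefteq\sigma$ if an embedding exists. If $\rho$ carries $a_1,\dots,a_n$, an embedding gives a factorisation
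$$y(\sigma)=g_0a_1g_1\cdots a_ng_n,$$
and the words $g_j$ are its *gaps*. We use two axioms.

* **(W)** The relation $\trianglelefteq$ is a well-quasi-order (wqo).
* **(A)** Given embeddings $\rho\to\sigma$ and $\rho\to\sigma'$ with gaps $g_j$ and $g'_j$, there is an embedding $\rho\to\tau$, their *amalgam*, whose $j$-th gap is $g_jg'_j$ or $g'_jg_j$ for each $j$. The order can be prescribed for any one $j$.

The definition in [1] has further axioms, which Theorem A does not need. As in [1], systems are effective: from a description of a language, one can enumerate the runs of its system and compute their positions and embeddings.

Suppose each letter has an integer priority. For letters $b_1,\dots,b_n$, the *priority order* is defined by
$$b_1\cdots b_n\preceq v\iff v\in B_1^*b_1\cdots B_n^*b_n,$$
where $B_j$ is the set of letters of priority at most that of $b_j$. We write $L{\downarrow}$ for the downward closure under $\preceq$, and $L{\Downarrow}$ for the closure under scattered subwords.

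**Theorem A** ([1]). *Let $\mathcal C$ be a class of languages of amalgamation systems that is effectively closed under rational transductions. The following are equivalent for $\mathcal C$.*

1. *Simultaneous unboundedness is decidable: given $L\subseteq a_1^*\cdots a_n^*$, is $L{\Downarrow}=a_1^*\cdots a_n^*$?*
2. *An automaton for $L{\Downarrow}$ is computable.*
3. *Separability by piecewise testable languages is decidable.*
4. *Boundedness is decidable: is $L\subseteq w_1^*\cdots w_n^*$ for some words $w_1,\dots,w_n$?*
5. *Unary languages are effectively regular.*
6. *An automaton for $L{\downarrow}$ is computable.*
7. *Emptiness is decidable.*

### Previous proof

The only earlier proof I know is that of [1]. It cites Zetzsche [8] and Czerwiński et al. [4] for the equivalence of (1), (2) and (3). Its long part is (7)⇒(6), in Appendix B, which has five stages:

* reduce the priority order to a block order, using [2];
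* reduce that to a "simple block order";
* classify the ideals of this order;
* convert ideals to flat ideals and then to pseudo-ideals, by transductions that add priorities;
* define witnesses by a four-case recursion, and prove them sound and complete.

### What is new

Section 2 proves (7)⇒(6) with no auxiliary order, no ideals and no change of alphabet. The new ingredient is the certificate of Lemma 4. Its shape depends only on the size of the alphabet, and it imposes no pattern on the gaps. A pigeonhole argument gives soundness, and successive choices of finite bases give completeness.

That section only amalgamates an embedding with itself. Hence (1), (2), (3), (6) and (7) remain equivalent when (A) is weakened to that case.

Several ideas are borrowed. Pumping from the inside out appears in the worked example $(0^*1)^*$ of [1]. The enumeration strategy comes from [8], and the use of repeated factors from [2]. Section 3 adapts arguments from [1, 3, 6].

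Sections 2 and 3 are the whole proof of Theorem A. They assume elementary automata theory, the lemmas of Dickson and Higman, and the fact that pairwise commuting words are powers of one word. Section 4 derives the companion theorem of [1] on valence automata.

We use two observations throughout. By (W), every set of runs has a finite *basis*, a finite subset with an element below each member. Under (7), the inclusion $L\subseteq R$ is decidable for $L\in\mathcal C$ and regular $R$.

## 2. Priority downward closures: (7)⇒(6)

Name the letters $1,\dots,k$ in order of nondecreasing priority, breaking ties arbitrarily. Put $\Sigma_i=\{1,\dots,i\}$. We need three properties of $\preceq$.

* **(P1)** It is a quasi-order compatible with concatenation. If $u_1u_2\preceq v$, then $v=v_1v_2$ with $u_1\preceq v_1$ and $u_2\preceq v_2$.
* **(P2)** $i\preceq wi$ for all $w\in\Sigma_i^*$.
* **(P3)** $w\preceq ww$ for all $w$.

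The first two are immediate from the definition. For (P3), write a nonempty $w$ as $\alpha i\beta$ with $i$ its largest letter, and apply (P2) to $ww=\alpha(i\beta\alpha)i\beta$.

The following fact is known [2, 5]. We include the proof for completeness.

**Fact 1.** *Every $\preceq$-downward closed language $K$ is regular.*

*Proof.* We show by induction on $i$ that $\preceq$ is a wqo on $\Sigma_i^*$. It suffices to consider words containing $i$. Write them as $w_0(iw_1)\cdots(iw_h)$ with $w_j\in\Sigma_{i-1}^*$. Compare two such words componentwise through $w_0$, through $w_h$, and through $(w_1,\dots,w_{h-1})$ in Higman's order. This is a wqo. It implies $\preceq$, since (P2) deletes the unmatched blocks $iw_j$. So the complement of $K$ is a finite union of sets $\{v:u\preceq v\}$, and these are regular by definition. ∎

### Terms

Terms are regular expressions without union, defined as follows.

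* The only *$0$-term* is $\varepsilon$.
* An *$i$-loop* is an expression $(is_1\cdots is_h)^+$, where $h\ge1$ and the $s_j$ are $(i-1)$-terms.
* An *$i$-term* is a concatenation of $(i-1)$-terms, letters $i$ and $i$-loops.

A *term* is a $k$-term, and we identify it with its language. For positive integers $n_i$, let $t(n_1,\dots,n_k)$ be the word obtained by iterating every $i$-loop exactly $n_i$ times. Put $t[m]=t(m,\dots,m)$. Induction on $t$, using (P1) and (P3), gives:

* **(T)** Each word of $t$ is $\preceq t[m]$ for all sufficiently large $m$.

**Lemma 2 (covering).** *For every regular $K$, there is a finite union of terms $U$ with $U\subseteq K\subseteq U{\downarrow}$.*

*Proof.* Fix a deterministic automaton for $K$ with state set $Q$. Let $L_i(p,q)$ be the set of words over $\Sigma_i$ leading from $p$ to $q$. By induction on $i$, we find a finite set $T_i(p,q)$ of $i$-terms that proves the lemma for $L_i(p,q)$. The case $i=k$ then proves it for $K$. The case $i=0$ is trivial.

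For $i>0$, form a finite multigraph on $Q$. For each $s\in T_{i-1}(p\cdot i,q)$, it has an edge from $p$ to $q$ labelled $is$. Identify walks with their labels. For each state $r$, choose a closed walk $z_r$ at $r$ that uses every edge lying on some closed walk at $r$. If there is no such edge, read $z_r$ and $z_r^+$ as $\varepsilon$.

Let $T_i(p,q)$ consist of $T_{i-1}(p,q)$ and all terms
$$t=s\,z_{r_1}^+e_1\,z_{r_2}^+e_2\cdots z_{r_d}^+e_d\qquad(1\le d\le|Q|),$$
where $s\in T_{i-1}(p,r_1)$, each $e_j$ is an edge from $r_j$ to $r_{j+1}$, and $r_{d+1}=q$. These terms are contained in $L_i(p,q)$.

Let $w\in L_i(p,q)$. If $w$ has no letter $i$, then $T_{i-1}(p,q)$ covers it. Otherwise cut $w$ before each $i$. By induction and (T), there are $s\in T_{i-1}(p,r_1)$ and a nonempty walk $\pi$ from $r_1$ to $q$ such that $w\preceq s[m]\,\pi[m]$ for all large $m$.

Let $e_1$ be the last edge of $\pi$ that starts at $r_1$, and repeat with the rest of the walk. This gives $\pi=c_1e_1\cdots c_de_d$, where the $c_j$ are closed walks at distinct states $r_j$. In particular $d\le|Q|$. For large $m$, each $c_j$ is a subsequence of the walk $z_{r_j}^m$. Every edge label is over $\Sigma_i$ and begins with $i$, so (P2) deletes the surplus edges in front of the next retained edge. Hence $w\preceq t[m]$ for the term $t$ displayed above. ∎

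### Pumping

Fix an amalgamation system. Write $\rho\trianglelefteq_i\sigma$ if $\rho\trianglelefteq\sigma$ and each letter greater than $i$ occurs equally often in $y(\rho)$ and $y(\sigma)$. The second condition says that the gaps lie in $\Sigma_i^*$. Put
$$D_i(\rho)=\{y(\sigma):\rho\trianglelefteq_i\sigma\}{\downarrow}.$$

**Lemma 3 (pumping).** *Let $x$ begin with the letter $i$, and let $n>\|\rho\|$. If $ux^nv\in D_i(\rho)$, then $ux^{n+1}v\in D_i(\rho)$.*

*Proof.* Let $ux^nv\preceq y(\sigma)$, where $\rho\trianglelefteq_i\sigma$ via an embedding $f$. By (P1), cut the positions of $\sigma$ into intervals spelling $u',x_1,\dots,x_n,v'$, with $u\preceq u'$, $x\preceq x_j$ and $v\preceq v'$.

Since $n>\|\rho\|$, some $x_j$ avoids the image of $f$. It therefore lies within a gap $g=\alpha x_j\beta$. Writing $y(\sigma)=\lambda g\mu$, we have
$$ux^{j-1}\preceq\lambda\alpha,\qquad x^{n-j}v\preceq\beta\mu.$$

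Amalgamate $f$ with itself. This squares every gap and gives a run $\tau$ with $\rho\trianglelefteq_i\tau$. Then
$$ux^{n+1}v\ \preceq\ \lambda\alpha\,xx\,\beta\mu\ \preceq\ \lambda\alpha\,x\,\beta\alpha\,x\,\beta\mu\ \preceq\ \lambda gg\mu\ \preceq\ y(\tau).$$
The second step is (P2), because $\beta\alpha\in\Sigma_i^*$ and $x$ begins with $i$. The last step is (P3) for the other gaps. ∎

### The certificate

**Lemma 4 (one chain suffices).** *Suppose the language $K$ of the system is $\preceq$-downward closed. A term $t$ is contained in $K$ if and only if there are runs*
$$\rho_k\trianglelefteq_k\rho_{k-1}\trianglelefteq_{k-1}\cdots\trianglelefteq_2\rho_1\trianglelefteq_1\rho_0$$
*and integers $n_i>\|\rho_i\|$, for $1\le i\le k$, such that $y(\rho_0)=t(n_1,\dots,n_k)$.*

*Proof.* **If.** Fix $m\ge\max_i n_i$ and put $w_i=t(m,\dots,m,n_{i+1},\dots,n_k)$. We show by induction that $w_i\in D_i(\rho_i)$. This is clear for $w_0=y(\rho_0)$.

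For $i>0$, transitivity gives $w_{i-1}\in D_{i-1}(\rho_{i-1})\subseteq D_i(\rho_i)$. No $i$-loop lies inside another $i$-loop, so
$$w_{i-1}=u_0x_1^{n_i}u_1\cdots x_h^{n_i}u_h,\qquad w_i=u_0x_1^{m}u_1\cdots x_h^{m}u_h,$$
where each $x_j$ begins with $i$. Repeated use of Lemma 3 gives $w_i\in D_i(\rho_i)$.

Thus $t[m]=w_k\in K$ for all large $m$, and (T) gives $t\subseteq K$.

**Only if.** Choose $n_k,\dots,n_1$ in this order. Once $n_k,\dots,n_{i+1}$ are fixed, let $R_i$ be the set of runs whose yield has the form
$$t(m_1,\dots,m_i,n_{i+1},\dots,n_k).$$
Take a finite basis $F_i$ of $R_i$, and choose a positive $n_i$ greater than $\|\rho\|$ for all $\rho\in F_i$.

Since $t\subseteq K$, some run $\rho_0$ has yield $t(n_1,\dots,n_k)$. We have $\rho_0\in R_1\subseteq\dots\subseteq R_k$. So for $i=1,\dots,k$ we can choose $\rho_i\in F_i$ with $\rho_i\trianglelefteq\rho_{i-1}$.

Both $\rho_i$ and $\rho_{i-1}$ lie in $R_i$. The exponents $m_1,\dots,m_i$ do not affect how often any letter greater than $i$ occurs. Hence $\rho_i\trianglelefteq_i\rho_{i-1}$. ∎

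### The algorithm

Given $L\in\mathcal C$, compute a description of $K=L{\downarrow}$ in $\mathcal C$. This is possible because $\{(v,u):u\preceq v\}$ is a rational transduction, directly from its definition.

By Lemma 4, we can enumerate the terms contained in $K$. Let $U$ be the union of those found so far. Then $U{\downarrow}$ is an effectively regular subset of $K$. After each new term, use (7) to test whether $K\subseteq U{\downarrow}$. By Fact 1 and Lemma 2, the test eventually succeeds, and then $K=U{\downarrow}$. This proves (7)⇒(6).

## 3. The remaining implications

**(6)⇒(2)⇒(1).** Add a letter $\#$ and give all letters the same priority. Then $(L\#){\downarrow}=(L{\Downarrow})\#$, which gives (2). Given an automaton for $L{\Downarrow}$, problem (1) is an equality test between regular languages.

**(2)⇒(3).** This is the alternating-tower argument of [3, 6]. A language is *piecewise testable* if it is a finite Boolean combination of sets $\Sigma^*a_1\Sigma^*\cdots a_n\Sigma^*$. By Higman's lemma, subword-closed languages are piecewise testable.

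Given $K,L\in\mathcal C$, compute
$$Z_0=\Sigma^*,\quad X_j=(K\cap Z_j){\Downarrow},\quad Y_j=(L\cap Z_j){\Downarrow},\quad Z_{j+1}=X_j\cap Y_j.$$
These sets are subword-closed, and $X_j,Y_j\subseteq Z_j$. By Higman's lemma we reach an $h$ with $Z_{h+1}=Z_h$. We claim that $K$ and $L$ are separable exactly when $Z_h=\emptyset$.

If $Z_h=\emptyset$, then $\bigcup_{j<h}(X_j\setminus Y_j)$ is a separator. Indeed, a word of $K$ lies in $X_j\setminus Y_j$ for the last $j$ such that it lies in $Z_j$. A word of $L$ that lies in $X_j$ also lies in $Y_j$.

If $Z_h\ne\emptyset$, then $X_h=Y_h=Z_h$ gives an infinite sequence of words, each a subword of the next, alternating between $K$ and $L$. Membership in a piecewise testable language is eventually constant along such a sequence. So no separator exists.

**(7)⇒(4).** We follow [1]. Boundedness is semi-decidable: enumerate expressions $w_1^*\cdots w_n^*$ and test inclusion.

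Let $G_j(\rho)$ be the set of $j$-th gaps of embeddings from $\rho$. By (A), it is closed under concatenation. We claim that $L$ is unbounded exactly when some $G_j(\rho)$ contains words $u,v$ with $uv\ne vu$. This condition is also semi-decidable, so (4) follows.

If such $u,v$ exist, then $\{uv,vu\}^m\subseteq G_j(\rho)$ provides $2^m$ factors of $L$ of length $m|uv|$. A bounded language has only polynomially many factors of each length, so $L$ is unbounded.

Otherwise each $G_j(\rho)$ is contained in some $w_j^*$. The yields of the runs above $\rho$ then lie in the bounded language $w_0^*a_1w_1^*\cdots a_nw_n^*$. Taking the union over a finite basis of all runs shows that $L$ is bounded.

**(7)⇒(5).** This makes effective an argument of Leroux reported in [1]. Identify unary words with their lengths. By (A), the set
$$M_\rho=\{y(\sigma)-y(\rho):\rho\trianglelefteq\sigma\}$$
is closed under addition. So the progressions $y(\rho)+c+d\mathbb N$ with $c,d\in M_\rho$ lie in $L$. Enumerate them until their union contains $L$.

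For termination, it suffices to cover $y(\rho)+M_\rho$ for each $\rho$ in a finite basis. This is trivial if $M_\rho=\{0\}$. Otherwise fix $d>0$ in $M_\rho$, and let $c$ range over the least elements of $M_\rho$ in the residue classes modulo $d$ that it meets.

**(1), (3), (4), (5)⇒(7).** Each of the following is equivalent to $L=\emptyset$:

* the image of $L$ under $\Sigma^*\times a^*$ is a negative instance of (1);
* $L$ is separable from itself;
* the image of $L$ under $\Sigma^*\times\{a,b\}^*$ is bounded;
* an automaton for the image of $L$ under $\Sigma^*\times a^*$ accepts nothing.

This completes the proof of Theorem A. ∎

## 4. The application to valence automata

For completeness, we derive the second main theorem of [1]. This section follows their plan. It has less to check, because (A) does not require the two larger runs to embed into their amalgam.

Let $\Gamma$ be a finite graph, with loops allowed. The monoid $\mathbb M\Gamma$ has generators $a_v,\bar a_v$ for each vertex $v$, with $a_v\bar a_v=1$. The generators of $u$ commute with those of $v$ whenever $\{u,v\}$ is an edge. Let $W_\Gamma$ be the set of words equal to $1$. A *valence automaton over $\Gamma$* is a finite transducer applied to $W_\Gamma$. So the languages of these automata are effectively closed under rational transductions.

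**Theorem B** ([1]). *For every $\Gamma$, statements (1)–(7) are equivalent for valence automata over $\Gamma$.*

Call a language *good* if it has an amalgamation system with two further properties:

* the embeddings include the identities and are closed under composition;
* for every wqo of colours, runs with coloured positions are well-quasi-ordered by the embeddings that send each position to one of equal or larger colour.

Finite languages are good: use identity embeddings and Dickson's lemma. All constructions below are effective.

**Lemma 5.** *Let $L$ be good, $R$ regular, and $\delta:\Sigma^*\to\mathbb Z$ a morphism. Restricting $L$ by any of the following conditions gives a good language:*

* *(a) $w\in R$;*
* *(b) $\delta(w)=0$;*
* *(c) $\delta(w)=0$, and $\delta(u)\ge0$ for all prefixes $u$ of $w$.*

*Proof.* Keep the runs whose yields satisfy the condition.

(a) Fix a deterministic automaton for $R$. Keep an embedding if both runs end in the same state and the state before each position equals the state before its image. Equivalently, each gap $g_j$ loops on the state reached after $a_1\cdots a_j$. Amalgams inherit this property.

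(b) Keep all embeddings. An amalgam has $\delta(y(\tau))=\delta(y(\sigma))+\delta(y(\sigma'))-\delta(y(\rho))=0$.

(c) View $\delta$ as a counter. Keep an embedding if the value before each position is at most the value before its image. Equivalently, all $e_j=\delta(g_0\cdots g_{j-1})$ are nonnegative. For an amalgam, these numbers are $e_j+e'_j\ge0$. Along a gap $g_jg'_j$, the counter takes the values of $\sigma$ raised by $e'_j$, and then those of $\sigma'$ raised by $e_{j+1}$. The other order is symmetric. So the counter stays nonnegative, and it ends at $0$ as in (b).

The restrictions in (a) and (c) are closed under composition. The colour property follows by adding the state or counter value to each colour. In (a), first pass to a subsequence of runs ending in the same state. ∎

**Lemma 6.** *Consider a grammar with finitely many nonterminals $A$ and rules $A\to w$ for all $w\in L_A$. If every $L_A$ is good, then so is the generated language.*

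*Proof.* An *$A$-tree* is a finite tree consisting of a root run $\rho$ for $L_A$, with a $B$-tree attached at each position carrying a nonterminal $B$. To obtain its positions, take those of $\rho$ and replace each nonterminal position by an $\varepsilon$, the positions of the attached tree, and another $\varepsilon$. Then add an outer $\varepsilon$ at each end. The new runs are the trees of the start symbol.

An embedding of an $A$-tree $s$ with root $\rho$ into a tree $t$ consists of:

* a subtree $t_0$ of $t$ that is an $A$-tree, with root $\sigma$;
* an embedding $f:\rho\to\sigma$;
* for each nonterminal position $x$ of $\rho$, an embedding of the tree at $x$ into the tree at $f(x)$.

The outer $\varepsilon$'s of $s$ go to those of $t_0$, and the two added at $x$ go to the two added at $f(x)$. Unfolded, an embedding maps nodes to nodes and embeds their runs, sending everything below a position to below its image. Such maps are closed under composition.

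*Amalgamation.* We use induction on $s$. Let $s$ embed into $A$-trees $C[t_0]$ and $C'[t'_0]$, where $t_0,t'_0$ are the chosen subtrees and $f,f'$ the root embeddings. Thanks to the added $\varepsilon$'s, each gap is of exactly one of three kinds:

* the yield of the context on one side of its hole;
* a gap of the root embedding, with the yields of the attached trees substituted;
* a gap of the embedding at some $x$.

Amalgamate $f,f'$ to $h:\rho\to\tau$. The nonterminals in the gaps of $h$ inherit trees from $t_0$ and $t'_0$. At each $h(x)$, attach an inductively obtained amalgam of the trees at $f(x)$ and $f'(x)$. Call the resulting tree $u$.

Then $s$ embeds into both $C[C'[u]]$ and $C'[C[u]]$, with the gaps required by (A). Depending on its kind, the order in one prescribed gap is secured by the choice between these two trees, by the choice of $h$, or by induction.

*Colours.* We use Nash-Williams's minimal bad sequence argument, on coloured trees of all types. Suppose there is an infinite *bad* sequence, one in which no tree embeds into a later one. Choose such a sequence $t_0,t_1,\dots$ with each $t_i$ of minimal size given its predecessors.

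The set $U$ of immediate subtrees of the $t_i$ is a wqo. Otherwise take a bad sequence $u_0,u_1,\dots$ with $u_j$ an immediate subtree of $t_{i_j}$. After dropping a prefix, $i_0$ is the least $i_j$. Then $t_0,\dots,t_{i_0-1},u_0,u_1,\dots$ is bad, since a tree that embeds into $u_j$ also embeds into $t_{i_j}$. This contradicts minimality.

Pass to a subsequence of the $t_i$ with a common nonterminal $A$ and nondecreasing colours on both outer $\varepsilon$'s. Colour each nonterminal position of a root run by its attached tree in $U$, together with the colours of its two $\varepsilon$'s. Other positions keep their colours. The colour property for $L_A$ now embeds some $t_i$ into a later $t_j$, a contradiction. ∎

By Lemma 6, good languages are closed under union, concatenation, star and substitution. They are also closed under rational transductions. By Nivat's theorem, these have the form $L\mapsto\beta(\alpha^{-1}(L)\cap R)$, where $R$ is regular and $\alpha,\beta$ send letters to letters or $\varepsilon$. Let $Z$ be the set of letters erased by $\alpha$. Then $\alpha^{-1}(L)$ arises by substituting $\{b:\alpha(b)=a\}Z^*$ for each letter $a$ and prefixing $Z^*$. Lemma 5(a) handles $R$, and $\beta$ is a substitution.

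*Proof of Theorem B.* Suppose that $\Gamma$, ignoring loops, has an induced path or cycle on four vertices. Then emptiness is undecidable [9, Theorem 3.1]. Our implications from (1)–(6) to (7) do not use amalgamation, so all seven statements fail.

Otherwise, by Wolk's theorem [7], every nonempty induced subgraph is disconnected or has a vertex adjacent to all the others. We show by induction that $W_\Gamma$ is good. For the empty graph it is $\{\varepsilon\}$.

If $v$ is adjacent to all other vertices, then $\mathbb M\Gamma=\mathbb M(\Gamma-v)\times\mathbb M\{v\}$. Take the preimage of $W_{\Gamma-v}$ under erasure of $a_v,\bar a_v$, and put $\delta(w)=|w|_{a_v}-|w|_{\bar a_v}$. We obtain $W_\Gamma$ by Lemma 5(b) if $v$ has a loop, and by Lemma 5(c) otherwise.

If $\Gamma$ is the disjoint union of nonempty graphs $\Gamma_1,\Gamma_2$, then $\mathbb M\Gamma$ is the free product of their monoids. By the normal form for free products, every nonempty word of $W_\Gamma$ has a nonempty factor in $W=W_{\Gamma_1}\cup W_{\Gamma_2}$. So $W_\Gamma$ consists of the words obtained from $\varepsilon$ by repeatedly inserting words of $W$. It is generated by
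$$S\to\varepsilon,\qquad S\to Sx_1S\cdots x_nS\quad(x_1\cdots x_n\in W),$$
where the $x_j$ are letters, and Lemma 6 applies.

Hence every rational image of $W_\Gamma$ is effectively good, and Theorem A applies. ∎
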